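# The complete list of quasilinear and fully-nonlinear 5th-order Schwarzian evolution equations and their hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract:** We classify the Möbius-invariant symmetry-integrable equations $u_t=u_x\Phi(S,S_x,S_{xx})$ that are not semilinear, where $S$ is the Schwarzian derivative. Apart from the equations with a 3rd-order symmetry, there are exactly eleven families. Five are absent from the recent classification by Euler and Euler, and three others appear there only for one value of a free parameter. For all eleven we prove that there is a commuting hierarchy of local symmetries, and that its orders are precisely those congruent to $\pm1$ modulo 6.

## 1 Introduction

Let $S=u_{3x}/u_x-\frac32u_{xx}^2/u_x^2$ be the Schwarzian derivative of $u(x,t)$. Following [3, 6], we call
$$u_t=u_x\Phi(S,S_x,\ldots,S_{(n-3)x})\tag{1.1}$$
a *Schwarzian evolution equation* of order $n$ when it has infinitely many commuting Lie-Bäcklund symmetries
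$$u_\tau=u_x\Psi(S,S_x,\ldots).\tag{1.2}$$
These are its *$\tau$-equations*. With $D=D_x$, the Schwarzian derivative obeys the *auxiliary $S$-equation*
$$S_t=J\Phi,\qquad J=D^3+2SD+S_x.\tag{1.3}$$
The operator $J$ annihilates no non-zero function of $S,S_x,\ldots$, so two flows commute exactly when their auxiliary equations do.

Our subject is the 5th-order case
$$u_t=u_x\Phi(S,S_x,S_{xx}).\tag{1.4}$$
Euler and Euler [6] searched for 7th-order symmetries of (1.4). They gave six equations as the only quasilinear and fully-nonlinear ones outside the 3rd-order hierarchies. We show that each of their three propositions omits equations, and we prove the complete classification:

| Class | Listed in [6] | Complete list |
|---|---|---|
| Quasilinear, $\Phi_{S_{xx}}$ depends on $S_x$ | two families | three families (Proposition 1) |
| Quasilinear, $\Phi_{S_{xx}}$ depends on $S$ only | one family | four families (Proposition 2) |
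| Fully-nonlinear | three equations, no parameters | three 1-parameter families and one 2-parameter family (Proposition 3) |

Symmetries of orders $11,13,17,\ldots$ are asserted in [6] without proof. Proposition 4 constructs them for the whole list.

Section 2 recalls the known equations and derives integrability conditions. Sections 3 and 4 state the classification and prove that no other equations occur. Section 5 constructs the hierarchies, which proves the converse. Section 6 collects the new equations.

All functions are analytic, all arguments are local, and constants may be complex. We call $\Phi$ and $k_1\Phi+k_2$, $k_1\neq0$, *equivalent*, since they differ by a scaling of $t$ and a Galilean transformation.

## 2 The known equations and the integrability conditions

### 2.1 The known Schwarzian equations

The 3rd-order equations and their $\tau$-equations are treated in [3, 4]. By [3] (see also [6, Section 2.2]), the semilinear Schwarzian equations (1.4) are equivalent to
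$$\Phi=S_{xx}+\tfrac14S^2,\qquad \Phi=S_{xx}+4S^2,\qquad \Phi=S_{xx}+\tfrac32S^2+kS.\tag{2.1}$$
The third commutes with $u_\tau=u_xS$. The auxiliary equations of the first two are the Sawada-Kotera and Kaup-Kupershmidt equations. These two have commuting polynomial $\tau$-equations of all orders $\pm1$ (mod 6), each of which conserves $S$. We use these facts only in connection with (3.6b) below.

Two of the fully-nonlinear equations in [6] were found earlier in [7], and the related equation $u_t=u_{5x}^{-2/3}$ is studied in [5]. Fifth-order equations with a constant leading coefficient are classified in [11, 12]. For a non-constant leading coefficient, Bilge and Mizrahi [1] found the square-root and cube-root dependence on the top derivative that reappears below. They assumed certain densities to be non-trivial and left the dependence on the lower derivatives open.

### 2.2 Conserved densities

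We write $S_j=D^jS$, and likewise $r_j$, $w_j$. The Fréchet derivative with respect to $S$ is $g_*$, the Euler operator is $E$, and $\sim$ is equality modulo total derivatives. We repeatedly use that a total derivative is linear in its highest derivative. Define $\rho$ (up to a constant factor), $\phi_0$, $\phi_1$, $w$ and $\ell$ by
$$\Phi_*=\text{const}\cdot\rho^{-5}(D^2+\phi_1D+\phi_0),\qquad w=1/\rho,\qquad \ell=D\ln\rho .$$
The linearisation of (1.3) is $K=J\Phi_*+\Phi D+2\Phi_x$.

The following facts are standard [12]. The leading coefficient of a symmetry of order $n$ is a constant multiple of $\rho^{-n}$. If there are symmetries of arbitrarily high order, then the residues of $K^{-1/5}$ and $K^{1/5}$ are conserved densities. For a 5th-order equation with constant leading coefficient, so is the residue of $K^{3/5}$. Up to constant factors and total derivatives, the first two densities are $\rho$ and
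$$h=w\left(\phi_0+2S-2\phi_1\ell-\tfrac25\phi_1^2-5\ell^2\right).\tag{2.2}$$

**Lemma 1.** *Let $g(S,\ldots,S_k)$ be conserved, with $g_{kk}=\partial^2g/\partial S_k^2\neq0$. If $k\ge1$, or if $\Phi$ is linear in $S_2$, then*
$$\tfrac25\phi_1=D\ln(\rho^{2k+1}g_{kk}).$$

**Proof.** We have $D_tE(g)+K^\dagger E(g)=0$. Take the Fréchet derivative and put $\mathcal G=E(g)_*=\mathcal G^\dagger$. Then
$$\mathcal GK+(\mathcal GK)^\dagger=-D_t\mathcal G+\mathcal Q,$$
where $\mathcal Q$ comes from varying the coefficients of $K^\dagger=-\Phi_*^\dagger J-\Phi D+\Phi_x$. Its order is at most 4, and at most 3 if $\Phi$ is linear in $S_2$. So the coefficient of $D^{2k+4}$ on the left vanishes. Now
$$\mathcal GK\propto g_{kk}\rho^{-5}\left[D^{2k+5}+\big(kD\ln g_{kk}+\phi_1-(10k+15)\ell\big)D^{2k+4}+\cdots\right],$$
and the second coefficient in the bracket must equal $(k+\frac52)(D\ln g_{kk}-5\ell)$. ∎

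**Lemma 2.** *Let $\rho$ have order $k\in\{1,2\}$, with $\rho^3$ linear in $S_k$. If $E(\rho)JC(S)\sim0$, then $C$ is constant.*

**Proof.** Integration by parts reduces $\rho_*(JC)$ to a cubic polynomial in $S_{k+1}$ with leading coefficient $\frac12C'\,\partial^3\rho/\partial S_k^3$. ∎

### 2.3 Three normal forms

Put $R=\rho^3=w^{-3}$. The classification will lead to three forms, and we attach an operator $L$ to each:
$$\begin{array}{llll}
\text{(I)}&R=S+\alpha,&\Phi=(D^2-\beta)w^2-w^{-1},&L=J(D^2-\beta);\\[1mm]
\text{(II)}&R=S_1+P(S),&\Phi=(D-P')w^2,&L=(D+P')J(D-P');\\[1mm]
\text{(III)}&R=\sigma^{-3}(r_2-f(r)),&\Phi=\sigma^{-2}w^2,&L=\sigma^{-3}(D^2-f')\sigma^5J\sigma^{-2}.
\end{array}$$
In (III), $S$ and $\sigma$ are functions of $r$ with $S'\propto\sigma^{-5}$.

The coefficients of $L$ are always evaluated on solutions of the ordinary differential equation $R=0$. Let $\xi$ denote its phase variables: none in (I), $S$ in (II), and $(r,r_1)$ in (III). Let $D_0$ be the derivative along its solutions.

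The symmetric fourth power of $D^2-M/4$ is
$$L_M=D^5-5MD^3-\tfrac{15}2M_xD^2+(4M^2-\tfrac92M_{xx})D+4MM_x-M_{3x}.$$
For constant $M$ it equals $D(D^2-M)(D^2-4M)$. Under a change of independent variable with $\partial=aD$,
$$a^3L_Ma^2=L_m\ \text{(written with }\partial),\qquad m=a^2M-2aa_{xx}+a_x^2.\tag{2.3}$$

**Lemma 3.** *If an equation of the form (I), (II) or (III) is Schwarzian, then $L=L_M$ for some function $M(\xi)$.*

Conditions of this kind are known as Wünschmann conditions in the geometry of 5th-order ordinary differential equations [8].

**Proof.** Use $\xi,w,w_1,\ldots$ as coordinates and grade by the total degree in $w,w_1,\ldots$. We have $D\xi=D_0\xi+O(w^{-3})$. Suppose $g$ has top part $\bar g$ of degree $d>1$. The part of $E(g)$ of degree $d+3$ is then $-\frac13R_*^\dagger(w^4\,\delta\bar g/\delta w)$, computed with $D\xi=D_0\xi$. So $g\sim0$ implies that $\bar g$ is a total derivative whenever $\xi(x)$ solves $R=0$ and $w(x)$ is arbitrary.

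The top part of $R_t$ is a constant multiple of $Lw^2$, so that of $\rho_t$ is a multiple of $w^2Lw^2$. Hence $L$ is skew-adjoint, and we can write
$$L=L_M+2\Theta D+\Theta_x.\tag{2.4}$$

In each of the three forms, (2.2) gives $-h/5\sim w_1^2/w+(M+\delta)w$ plus terms of lower degree, for some function $\delta(\xi)$. The top part of the time derivative is proportional to
$$w^2(m+\delta w^2)Lw^2,\qquad m=w^2M-2ww_2+w_1^2 .$$
By (2.3) with $a=w$, the term $w^2mL_Mw^2=w^{-1}m(4m\,\partial m-\partial^3m)$ is a total derivative.

In the remainder, the terms with five derivatives of $z=w^2$ reduce to $-5\delta z_xz_{xx}^2$, so $\delta=0$. The terms with three derivatives then reduce to $20\Theta w^3w_1^3$, so $\Theta=0$. ∎

## 3 Quasilinear 5th-order Schwarzian equations

For a quasilinear equation, $\Phi=\rho^{-5}S_2+G$, where $\rho$ and $G$ depend on $S$ and $S_1$. There are two cases.

**Case 3.1:** Let $\partial\rho/\partial S_1\neq0$.

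**Proposition 1.** *An equation of this class is Schwarzian if and only if $\Phi$ is equivalent to*
$$\Phi=(S_x+P)^{-5/3}(S_{xx}-PP')+\tfrac52P'(S_x+P)^{-2/3},\tag{3.1}$$
*where $P(S)$ is one of the cubics*
$$P=\alpha S^3+\beta/\alpha,\qquad \alpha\neq0,\quad\beta\in\{\tfrac1{18},\tfrac89\},\tag{3.2a}$$
$$P=\frac{(S+2k^2)(S^2+28k^2S+4k^4)}{48k^3},\qquad k\neq0.\tag{3.2b}$$

**Proof of necessity.** *Step 1: reduction to form (II).* Put $g=\partial\rho^3/\partial S_1$. By (2.2), $h_{22}=-10\rho_{S_1}^2/\rho^3$, so Lemma 1 gives $\phi_1+5\ell=5D\ln g$. The left side does not contain $S_2$, and therefore $g=g(S)$.

The function $\frac92g^{-5}E(g^3\rho)$ has the same $\rho$ and $\phi_1$ as $\Phi$, so the two differ by a function of $S$. With $\mu=g^{-2}$, $\mathcal E=E(\rho)$ and $N=\rho-S_1\rho_{S_1}$, this reads
$$\tfrac29\Phi=\mu\mathcal E-\tfrac32\mu'N+C(S).$$
Use $DN=S_1\mathcal E$ and omit the terms that reduce to polynomials of degree at most three in $S_2$. Then
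$$\tfrac29\mathcal EJ\Phi\sim-\tfrac14(D^3\mu)\mathcal E^2+\cdots\sim\tfrac1{12}\mu'\,\frac{\partial(\rho_{S_1S_1}^2)}{\partial S_1}\,S_2^4+\cdots .$$
Since $\rho$ is conserved, $\mu'=0$. Lemma 2 then gives $C'=0$. So $\Phi$ is equivalent to $E\big((S_1+P)^{1/3}\big)$ for some $P(S)$, which is proportional both to form (II) and to (3.1).

*Step 2: $P$ is a polynomial.* Formula (2.2) becomes
$$-h/5\sim\hat h=w_1^2/w+Mw+\tfrac12P''w^{-2},\qquad 5M=P'^2-4PP''-2S,\tag{3.3}$$
and
$$3E(\hat h)=(D-P')(w^2w_1^2-2w^3w_2+Mw^4-P''w)+3M'w+\tfrac32P'''w^{-2}.$$
Work modulo the $D$-stable ideal $I$ generated by the products $w_iw_j$ with $i,j\ge1$. Give $w_j$ the weight $1-3j$ for $j\geq0$. As $S_1=w^{-3}-P$, the operator $D$ lowers weights by at most 3. The two lowest weights are
$$3E(\hat h):\ -2w^3w_3+(\tfrac12P'''w^{-2}+\cdots),\qquad J\Phi:\ 2ww_4+(-P^{(4)}w^{-7}+\cdots),$$
where the dots are linear in $w_1,w_2,\ldots$. The product therefore starts with $2P^{(4)}w^{-4}w_3+P'''w^{-1}w_4$.

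Integration by parts modulo $I$ reduces the product to a function of $S$ and $w$ with lowest term $\frac19P^{(7)}w^{-12}$. Such a function is a total derivative modulo $I$ only if it has the form $q(S)(w^{-3}-P)$. Hence $P^{(7)}=0$.

*Step 3: the polynomial.* With $b=P'$, the coefficients of $D^3$ and $D$ in $L$ are
$$2S-4b_x-b^2,\qquad S_2-4b_{3x}-3bb_{xx}-2S_1b-4Sb_x-2Sb^2 .$$
Substituting $D=-P\,d/dS$ in (2.4) gives the function $M$ of (3.3) and
$$50\Theta=10P^3P^{(4)}-U^2+12SU+10P'(3P-SP')-16S^2,\qquad U=3PP''-2P'^2.\tag{3.4}$$
This vanishes by Lemma 3. Let $d=\deg P$. For $d\le1$ nothing cancels $-16S^2$. For $d\ge2$ the coefficient of $S^{4d-4}$ is a non-zero multiple of $d(d-3)(3d-4)(3d-5)$. So $d=3$, and then $\deg\Theta\le4$.

At a root $s_i$ of $P$ we have $50\Theta=-2(2P'^2+s_i)(P'^2+8s_i)$. A multiple root would have to be $0$, and then again nothing cancels $-16S^2$. So the roots are simple and non-zero, and
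$$\theta_i:=-2s_i/P'(s_i)^2\in\{4,\tfrac14\}.$$
Two of these numbers agree, say $\theta_1=\theta_2$, which means $s_1s_2=s_3^2$. With $s=s_3$ we get
$$P=\alpha(S^3-nsS^2+ns^2S-s^3),\qquad \theta_3=\frac{-2}{\alpha^2s^3(n-3)^2}=(n+1)\theta_1.\tag{3.5}$$
Thus $n=0$, or $(n,\theta_3)=(15,4)$, or $(n,\theta_3)=(-\frac{15}{16},\frac14)$.

The coefficient of $S^4$ in (3.4) is $2n\alpha^2s(4n/\theta_3-15)$, and the constant term is $s^4$ times this. The third possibility is therefore excluded. In the first two, $\Theta$ has degree at most three and four zeros, so it does vanish. They give (3.2a) and, with $s=-2k^2$, (3.2b). ∎

**Case 3.2:** Let $\rho=\rho(S)$ be non-constant.

**Proposition 2.** *An equation of this class is Schwarzian and has no 3rd-order symmetry (1.2) if and only if $\Phi$ is equivalent to one of*
$$\Phi=\frac{S_{xx}}{(S+\alpha)^{5/3}}-\frac{5S_x^2}{3(S+\alpha)^{8/3}}+\frac{3(S+\alpha+\beta)}{2(S+\alpha)^{2/3}},\qquad\beta\in\{\tfrac\alpha2,\,8\alpha\},\tag{3.6a}$$
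$$\Phi=\frac{S_{xx}}{S^5}-\frac{5S_x^2}{2S^6}+\frac{\beta}{S^3},\qquad\beta\in\{-\tfrac16,-\tfrac83\},\tag{3.6b}$$
*where $\alpha$ is arbitrary.*

**Proof of necessity.** For $\Phi=\rho^{-5}(S_2+\frac12\gamma(S)S_1^2)+C(S)$ and $\lambda=\rho_S/\rho$, formula (2.2) gives
$$h\sim h_2S_1^2+\rho^4C_S+2S/\rho,\qquad \rho h_2=5\lambda_S-10\lambda^2-\tfrac92\lambda\gamma+\tfrac12\gamma_S-\tfrac25\gamma^2.\tag{3.7}$$

*Subcase (a): $\rho_{SS}\neq0$.* Use $r=\rho_S$ as the dependent variable, with primes for $d/dr$. Write $\Phi=Hr_2+G(r,r_1)$, where $H=\rho^{-5}S'$. We have $Jr=r_3+mr_1$ with $m=2S+rS'$, and conservation of $\rho$ means $\Phi Jr\sim0$.

After integration by parts, the coefficient of $r_2^2$ gives $G=-\frac14H'r_1^2+C(r)$. The coefficients of $r_1^5$ and $r_1^3$ then give
$$H'''=0,\qquad C''=(Hm)'+\tfrac12mH'.\tag{3.8}$$
So $Y=\rho^{-4}$, which satisfies $Y'=-4rH$, is a polynomial of degree 2, 3 or 4.

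Put $Z=\rho\rho_{SS}=Y/H$. Lemma 1 applied to $\rho$ gives $\gamma=\frac52Z'/\rho$. Then (3.7) becomes
$$\tfrac45\rho^3h_2=ZZ''+4Z-2(Z'+2r)(Z'+3r)=-Z\left[\frac{YH''}{H^2}+\frac{2rH'}{H}-\frac{rY'}{Y}\right].\tag{3.9}$$
Either $h_2=0$ or Lemma 1 applies to $h$. In both cases the square bracket is constant.

A non-zero root of $Y$ is a pole of the last term in the bracket, so it must be a root of $H$. Since $Y'=-4rH$, every root of $Y$ is multiple. As $Y'(0)=0$, the polynomial $Y$ is proportional to one of the following.

1. $r^2(r-r_0)^2$ with $r_0\neq0$. The bracket has a double pole at $r_0/2$, so this is impossible.

2. $(r^2-r_0^2)^2$. Then $\rho_{SS}\propto\rho^{-3}$, so $\gamma=-5\lambda$ and $\Phi$ is a variational derivative. Since $J$ is a Hamiltonian operator and $\rho$ is conserved, $u_xE(\rho)$ is a 3rd-order symmetry.

3. $r^3$. Then $w\propto r^{3/4}$, $dS/dw\propto w^{-10/3}$, and $h_2S_1^2$ is a non-zero multiple of $w_1^2/w$. The terms of $E(h)J\Phi$ with seven derivatives are proportional to
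$$(2w^{7/3}w_2-w^{4/3}w_1^2)\,D^3(w^{5/3}w_2)\sim\tfrac{10}3w^2w_1w_2^3+\text{lower powers of }w_2 .$$
So $h$ is not conserved.

4. $r^2$. Then $\rho^3\propto S+\alpha$ and $H$ is constant, and (3.8) gives form (I). Here $L=D(D^2-2\alpha)(D^2-\beta)$, so Lemma 3 requires $\{2\alpha,\beta\}=\{M,4M\}$. This is (3.6a).

*Subcase (b): $\rho=S+\alpha$.* Conservation of $S$ means that $S_1\Phi=DN$ for some $N$. Hence
$$\Phi=\rho^{-5}S_2-\tfrac52\rho^{-6}S_1^2+C(S),$$
which is a variational derivative. In (3.7) we find $h_2=0$, and Lemma 1 gives $\rho^4C_S+2S/\rho=k_0/\rho+k_1+k_2\rho$ with constants $k_i$. If $k_0\neq0$, then $1/\rho$ is conserved and $u_x\rho^{-2}$ is a 3rd-order symmetry.

Let $k_0=0$, so that $dC/dw=-2\alpha w^3+(2-k_1)w^2-k_2w$. The reciprocal transformation
$$dy=\rho\,dx+(D^2\Phi+2S\Phi-N)\,dt\tag{3.10}$$
gives
$$w_t=\left[w_{4y}+(k_1w+k_2)w_{yy}+(5\alpha w+k_1-\tfrac52)w_y^2+Q(w)\right]_y,\tag{3.11}$$
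where $Q=-\alpha^2w^5+\cdots$ is a polynomial.

Every $\tau$-equation is itself Schwarzian with the same $\rho$, so it conserves $\rho$ and passes through (3.10). The transformed flows commute up to constant multiples of the $y$-translation. Suitable linear combinations are therefore symmetries of (3.11) of arbitrarily high order.

If $\mathcal F$ is the bracket in (3.11), the residue of $K^{3/5}$ for that equation is equivalent to a multiple of $\mathcal F_w-\frac15\mathcal F_{w_{yy}}^2$. Give $w$ and $D_y$ weight one. The top part of this density is $5\alpha(w_y^2-\alpha w^4)$. The quartic terms of top weight in its time derivative reduce to $200\alpha^2ww_yw_{yy}^2$. Hence $\alpha=0$.

For $\rho=S$, the transformation (3.10) sends any flow (1.3) that conserves $S$ to
$$w_t=(D_y^3+2wD_y+w_y)\tilde\Phi,\qquad\tilde\Phi=N-S\Phi,\tag{3.12}$$
as follows from $\tilde\Phi_y=-S\Phi_y$. This correspondence is an involution. In our case $\tilde\Phi=w_{yy}+\frac12(k_1-2)w^2+k_2w$, which must occur in (2.1). The first two entries of (2.1) give (3.6b). The third gives an equation with the symmetry $u_xS^{-2}$. ∎

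## 4 Fully-nonlinear 5th-order Schwarzian equations

Now let $\partial^2\Phi/\partial S_{xx}^2\neq0$.

**Proposition 3.** *A fully-nonlinear equation (1.4) is Schwarzian if and only if $\Phi$ is equivalent to one of*
$$\Phi=(S+\alpha)^{5/6}\left(S_{xx}-\frac54\frac{S_x^2}{S+\alpha}+\beta(S+\alpha)^2+2\alpha(S+\alpha)\right)^{-2/3},\quad\beta\in\{\tfrac23,-\tfrac83\},\tag{4.1a}$$
$$\Phi=S^{10/9}\left(S_{xx}-\frac53\frac{S_x^2}{S}+\frac32S^2+\alpha S^{5/3}\right)^{-2/3},\tag{4.1b}$$
$$\Phi=\big(r_{xx}-f(r)\big)^{-2/3},\qquad f(r)=\mu\frac{2r^2-1}{\sqrt{r^2-1}}+\nu r.\tag{4.1c}$$
*In (4.1c), $r$ is the algebraic function of $S$ defined by $S=-2f'(r)$. The constants $\alpha$, $\nu$ and $\mu\neq0$ are arbitrary.*

**Proof of necessity.** *Step 1: reduction to form (III).* Put $g=\partial\rho^3/\partial S_2$. Here $h_{33}=-10\rho_{S_2}^2/\rho^3$, so Lemma 1 gives $\phi_1=5D\ln g$. As $\phi_1$ does not contain $S_3$, the function $g$ does not contain $S_2$. Hence
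$$\rho^3=gW,\qquad W=S_2+P,\qquad\Phi=-\tfrac32g^{-5/3}W^{-2/3}+C,$$
where $g,P,C$ depend on $S,S_1$. The relation $\phi_1=5D\ln g$ now reads
$$P_{S_1}+\frac{5g_{S_1}}{2g}W+g^{5/3}C_{S_1}W^{5/3}=\frac5g\big(g_SS_1+g_{S_1}(W-P)\big).$$
Comparing powers of $W$ gives $C_{S_1}=g_{S_1}=0$ and $P_{S_1}=5S_1g_S/g$.

With $dr=g^{5/2}dS$ and $\sigma=g^{1/2}$ we obtain $R$ as in (III), and $\Phi=-\frac32\sigma^{-2}w^2+C(S)$. The two summands contribute to $\rho_t$ in different degrees modulo 3, in the grading of Lemma 3. So each conserves $\rho$ separately, and $C$ is constant by Lemma 2.

*Step 2: the condition $L=L_M$.* Let $\partial=\sigma^2D_0$, also denoted by a dot, and put $\kappa=\sigma^3\sigma''$. Then
$$\sigma^6L\sigma^4=(\partial^2-F)(\partial^3+2G\partial+\dot G),$$
$$F=\sigma^4f'-\sigma^3\sigma'f-\kappa r_1^2,\qquad G=\sigma^4S+2\sigma^3\sigma'f+2\kappa r_1^2.\tag{4.2}$$
By Lemma 3 and (2.3), this operator equals $L_m$ for some $m$. Along a solution of $R=0$, the coefficients of $\partial^3$ and $\partial^2$ give $G=k-\frac32m$ and $F=2(k+m)$, with $k$ constant. The other two coefficients give
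$$\ddot m=\tfrac43(m-k)(m+2k),\qquad \partial^3m=(6k-2m)\dot m .$$
Differentiating the first and comparing with the second gives $(m-k)\dot m=0$. So $m$ is constant, and $m=-2k$ or $m=k$.

Thus $L=L_M$ holds exactly when $F$ and $G$ are first integrals of $r_2=f$ and
$$F=-\tfrac12G\quad(m=F)\qquad\text{or}\qquad F=-8G\quad(m=F/4).\tag{4.3}$$

*Step 3: solution.* The condition $D_0G=0$ means
$$\kappa'=0,\qquad(\sigma^4S+2\sigma^3\sigma'f)'+4\kappa f=0.\tag{4.4}$$
The first equation says that $q=\sigma^2$ is a polynomial of degree at most two. We may rescale $\sigma$ and change $r$ affinely.

Let $\kappa=0$. A constant $\sigma$ would make $S$ constant, so we may take $\sigma=r$ and $S=r^{-4}-\alpha$. Then (4.4) gives $f=\epsilon r^{-3}+\nu r$ with $\nu=\alpha/2$, so that $F=-4\epsilon$ and $G=1+2\epsilon$. By (4.3), $\epsilon\in\{\frac16,-\frac23\}$. This is (4.1a) with $\beta=4\epsilon$.

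Let $\kappa\neq0$. The coefficient of $r_1^2$ excludes $F=-8G$, and $F=-\frac12G$ means $S=-2f'$. Then (4.4) becomes
$$2qf''+3q'f'-3q''f=0 .$$
If $q=r$, we get $f=r^{-1/2}+\nu$ after scaling, which is (4.1b) with $\alpha=\frac32\nu$. Otherwise we may take $q=r^2-1$, and the general solution is the function $f$ in (4.1c). In both cases $S'\propto\sigma^{-5}$, as required. ∎

## 5 The higher-order symmetries

The following statement includes the sufficiency in Propositions 1–3.

**Proposition 4.** *Every equation listed in Propositions 1–3 has mutually commuting $\tau$-equations $u_{\tau_n}=u_x\Psi_n$ of all orders $n\ge5$ with $n\equiv\pm1\pmod 6$, where $\Psi_5=\Phi$. Any symmetry (1.2) that commutes with all of them is a linear combination of them and $u_x$. There is no 3rd-order symmetry (1.2).*

We first treat the listed equations of the forms (I)–(III). For these, $L=L_M$ was verified above.

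Let $\mathcal M$ be the manifold with coordinates $x,u,u_x,u_{xx},\xi$, and put
$$X_0=\partial_x+u_x\partial_u+u_{xx}\partial_{u_x}+\frac{3u_{xx}^2}{2u_x}\partial_{u_{xx}},\qquad X_1=u_x\partial_{u_{xx}}.$$
Extend $D_0$ to $\mathcal M$ by adding $X_0+SX_1$, with $S=-\alpha$ in form (I). For functions on $\mathcal M$ we then have $D=D_0+RB_0$, where $B_0$ is $X_1$, $\partial_S$ or $\sigma^3\partial_{r_1}$ in forms (I), (II), (III) respectively. Given a function $a(\xi)$, set
$$A=aD_0,\qquad B=a^{-2}B_0,\qquad p=w/a,\qquad\text{so that}\qquad wD=pA+p^{-2}B.\tag{5.1}$$
We shall choose $a$ so that
$$\Pi(\operatorname{ad}A)B=0,\qquad[B,[B,A]]=c_1A+c_2B,\qquad \Pi(t)=t(t^2-c)(t^2-4c),\tag{5.2}$$
with constants $c,c_1,c_2$ and $c_1c_2=0$.

For $c_2=0$, these are relations of Dolan-Grady type, as in the generalised Onsager algebras of [15]. The next lemma combines them with the dressing method of Drinfeld and Sokolov [2] and with the known device of splitting a loop algebra into two subalgebras (see, e.g., [9]).

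**Lemma 4.** *If (5.2) holds, there are commuting flows $u_x\Psi_n$, for $n\ge5$ and $n\equiv\pm1\pmod6$, of order $n$ and with leading coefficient a non-zero multiple of $\rho^{-n}$.*

**Proof.** *The algebra.* In terms of the $3\times3$ matrix units, let
$$e_1=E_{12}+E_{23},\quad e_0=\lambda E_{31},\quad f_1=E_{21}+E_{32},\quad f_0=\lambda^{-1}E_{13},\quad\mathsf h=\operatorname{diag}(1,0,-1).$$
These generate the twisted loop algebra $\mathfrak L$ of type $A_2^{(2)}$. We grade it by $\deg e_i=1=-\deg f_i$ and complete it in negative degrees. We use three facts from [2, 10]:

- $\mathfrak L_0=\mathbb C\mathsf h$.
- $\mathfrak L_{>0}$ has the defining relations $(\operatorname{ad}e_1)^5e_0=(\operatorname{ad}e_0)^2e_1=0$.
- For $\Lambda=e_0+e_1$, the algebra is the direct sum of the kernel and the image of $\operatorname{ad}\Lambda$. The kernel is spanned by the $\Lambda^n$ with $n\equiv\pm1\pmod6$.

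Let $\mathfrak g$ be the abstract Lie algebra with generators $A,B$ and relations (5.2). Map it to $\mathfrak L$ by
$$A\mapsto e_1+\tfrac c2f_1,\quad B\mapsto e_0+c_1f_0\qquad\text{if }c_2=0,$$
$$A\mapsto e_1+\sqrt c\,\mathsf h-\tfrac{c_2}2f_0,\quad B\mapsto e_0\qquad\text{if }c_1=0.$$
The first relation holds because the image of $A$ has characteristic polynomial $t^3-ct$. The second follows by matrix multiplication.

Filter $\mathfrak g$ by bracket length. The top parts of (5.2) are the defining relations of $\mathfrak L_{>0}$, so there is a surjection $\mathfrak L_{>0}\to\operatorname{gr}\mathfrak g$. Its composition with the induced map $\operatorname{gr}\mathfrak g\to\mathfrak L_{>0}$ is the identity. Hence $\mathfrak g$ embeds in $\mathfrak L$, and
$$\mathfrak L=\mathfrak g\oplus\mathfrak L_{\le0}.\tag{5.3}$$

*Flows of $p$.* Regard $p$ as a function of a variable $y$, and let $U=pA+p^{-2}B$. Conjugation by $p^{\mathsf h}$ turns $\partial_y+U$ into $\partial_y+\Lambda+(\ln p)_y\mathsf h$ plus terms of degree $\le0$ without derivatives. By the dressing lemma [2], a further formal conjugation, with differential polynomial coefficients, moves this operator into $\partial_y+\ker\operatorname{ad}\Lambda$. Undoing both conjugations on $\Lambda^n$ gives series $Z_n$ with
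$$[\partial_y+U,Z_n]=0,\qquad[Z_n,Z_m]=0 .$$
The component of $Z_n$ of degree $n-j$ contains at most $j$ derivatives of $p$.

Split $Z_n=V_n+W_n$ according to (5.3), and let $\chi_n\mathsf h$ be the degree-zero part of $W_n$. Then
$$[\partial_y+U,V_n]=-[\partial_y+U,W_n]\in\mathfrak g\cap\mathfrak L_{\le1}=\operatorname{span}(A,B).$$
Its degree-one part shows that this element is $\chi_n(pA-2p^{-2}B)$. Therefore
$$[\partial_{\tau_n}+V_n,\ \partial_y+U]=0\quad\Longleftrightarrow\quad p_{\tau_n}=p\chi_n.\tag{5.4}$$
As in [2], (5.4) forces the dressed form of $\partial_{\tau_n}+V_n$ to lie in $\partial_{\tau_n}+\ker\operatorname{ad}\Lambda$. Thus $\partial_{\tau_n}Z_m=[Z_m,V_n]$. It follows that $[\partial_{\tau_n}+V_n,\partial_{\tau_m}+V_m]$ is the $\mathfrak g$-component of $[W_n,W_m]$, which is zero. In particular the flows (5.4) commute.

Let $C_j$ be the coefficient of $\partial_y^j\ln p$ in the component of degree $n-j$ of $p^{-\mathsf h}Z_np^{\mathsf h}$. Then $[\Lambda,C_1]=[\Lambda^n,\mathsf h]\neq0$ and $[\Lambda,C_{j+1}]=-C_j$. Hence $C_n=\kappa_n\mathsf h$ with a constant $\kappa_n\neq0$. So $\chi_n=\kappa_n\partial_y^n\ln p+\cdots$, while $V_n$ contains at most $n-1$ derivatives.

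*Flows of $u$.* Now let $\mathfrak g$ act on $\mathcal M$ through the vector fields (5.1). The coordinates of $\mathcal M$, together with $p,\ wDp,\ (wD)^2p,\ldots$, are coordinates on the infinite jet space of $u$. In them $wD=\partial_y+U$.

The fields $\partial_{\tau_n}+V_n$ commute with $wD$ and with each other. They are therefore prolonged generalised vector fields, and their evolutionary representatives commute [13]. The characteristics are
$$u_x\Psi_n=V_n(u)-u_xV_n(x).\tag{5.5}$$
Since $A$, $B$ and $p$ are invariant under Möbius transformations and $x$-translations, $\Psi_n$ depends only on $S,S_1,\ldots$. Finally,
$$p_*(J\Psi_n)=p\chi_n-V_n(x)\,Dp,\tag{5.6}$$
and the highest derivatives in this identity give $J\Psi_n=\kappa_n\rho^{-n}S_n+\cdots$. ∎

**Lemma 5.** *For each listed equation of the form (I), (II) or (III), there is a function $a$ for which (5.2) holds.*

**Proof.** It suffices to check three conditions:

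- (i) $a^2M-2aD_0^2a+(D_0a)^2$ is a constant $c$.
- (ii) The second relation in (5.2) holds.
- (iii) $\Pi(\operatorname{ad}A)B$ annihilates some function that $A$ does not.

To see this, let $\mathcal I$ be a first integral of $A$ on $\mathcal M$, so that $D\mathcal I=a^2(B\mathcal I)R$. Apply the Euler operator in $u$ and set $R=0$. This gives $(R_*J)^\dagger(a^2B\mathcal I)=0$. Since $R_*J$ is a left factor of the skew-adjoint operator $L$, we get $L(a^2B\mathcal I)=0$. By (i) and (2.3), this says $\Pi(A)B\mathcal I=0$. Thus $\Pi(\operatorname{ad}A)B$ annihilates all first integrals of $A$ and is a multiple of $A$. By (iii) it is zero.

*Form (I).* Take $a=1$ and $c=M$. Then $[B,[B,A]]=B$, and (iii) holds for the function $x$.

*Form (II).* In (3.5) write $P=TQ$ with $T=S-s$. Then $Q=\alpha T^2+Q(s)S/s$. Let $\Delta$ be the discriminant of $Q$, and let $m$ be the expression in (i).

- If $\theta_3=4$, take $a=1/T$. Then $5T^2m=\Delta T^2-4Q(s)Q-2S$. This is a constant multiple of $T^2$, because $4Q(s)^2=-2s$.
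- Otherwise all $\theta_i=\frac14$, and we take $a=Q^{-1/2}$. Then $5Qm=Q(s)Q-\frac14\Delta T^2-2S$. This is a constant multiple of $Q$, because $\Delta T^2=P'^2=-8S$ at both roots of $Q$.

This proves (i). In both cases $B=q\partial_S$ with $q=a^{-2}$ quadratic. Hence $B^2a=c_1a$ and $B^2(aS)=c_1aS$, where $4c_1$ is the discriminant of $q$. Also
$$A=aX_0+aSX_1-\varphi B,\qquad\varphi=a^3P .$$
For $a=1/T$ we have $c_1=0$ and $Ba=-1$, and $\varphi$ is quadratic in $a$. For $a=Q^{-1/2}$ we have $\varphi=aT$. So $B^2\varphi=c_1\varphi-c_2$ with $c_1c_2=0$, which gives (ii).

On functions of $S$ we find $(\operatorname{ad}A)^3B=\varkappa[A,B]$, where $\varkappa=(B\varphi)^2-c_1\varphi^2+2c_2\varphi$ is constant. Evaluate at a root $s_i$ at which $a$ is regular. There $\varkappa=a^2P'^2$ and $c=a^2M=\frac15(1+\theta_i)\varkappa$. Hence $\varkappa\in\{c,4c\}$, which gives (iii).

*Form (III).* For (4.1c), choose $\omega,\delta$ with $\mu=\delta\omega^2$ and $\nu=(1+\delta^2)\omega^2$. Put $b=\omega(r+\delta\sigma)$, so that $f=bb'$. In the following table $z$ is a coordinate replacing $r_1$ for which $B=\partial_z$, and $F$ is given by (4.2).

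| | (4.1a) | (4.1b) | (4.1c) |
|---|---|---|---|
| $\sigma$ | $r$ | $\sqrt r$ | $\sqrt{r^2-1}$ |
| $z$ | $rr_1$ | $r_1/\sigma$ | $-1/(\sigma(r_1+b))$ |
| $a$ | $r^2$ | $\sigma$ | $-\sigma^2z$ |
| $Ar$ | $rz$ | $rz$ | $\sigma+b\sigma^2z$ |
| $Az$ | $z^2+\epsilon+\nu r^4$ | $-\frac12z^2+\nu+1/\sigma$ | $-\omega z^2-rz/\sigma$ |
| $F$ | $-4\epsilon$ | $\frac14r_1^2-\sigma-\frac12\nu r$ | $r_1^2-b^2+\omega^2$ |

In each column, $a$ and $Ar$ are at most linear in $z$, and $Az$ is quadratic with a constant leading coefficient. This gives (ii) with $c_1=0$.

Let $m$ be as in (4.3), $\tilde a=a/\sigma^2$ and $e=A\ln\tilde a$. By (2.3), the expression in (i) equals
$$\tilde a^2m-2Ae+e^2.\tag{5.7}$$

For (4.1a), (5.7) is the constant $c=m$. The function $Y=z+\sqrt\nu\,r^2$ satisfies $AY=Y^2+\epsilon$ and $BY=1$. On functions of $Y$ we thus have $(\operatorname{ad}A)^3B=F[A,B]$, with $F\in\{c,4c\}$. This gives (iii).

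For (4.1b), $m=F$ and $e=-z/2$, so (5.7) gives $c=\nu/2$. Moreover
$$A\sigma=\tfrac12r_1,\qquad Ar_1=1+\nu\sigma,\qquad B=\sigma\partial_{r_1}.$$

For (4.1c), put $\eta=r/\sigma$ and $Y=\eta+\omega z$. Then $e=-Y$ and
$$A\eta=1-\eta Y+\delta(\eta-Y),\qquad AY=1-Y^2+\delta(\eta-Y),\qquad B=\omega\partial_Y .$$
Also $\tilde a^2m=z^2F=Y^2-1+2\delta(Y-\eta)$, so (5.7) gives $c=1$.

In the last two cases, $A$ and $B$ act as projective vector fields on the planes $(\sigma,r_1)$ and $(\eta,Y)$. In homogeneous coordinates $A$ has the matrices
$$\begin{pmatrix}0&0&0\\0&0&\frac12\\1&\nu&0\end{pmatrix},\qquad\begin{pmatrix}0&0&1\\1&\delta&-\delta\\1&\delta&-\delta\end{pmatrix}.$$
Both have characteristic polynomial $t^3-ct$. So $\Pi(\operatorname{ad}A)$ vanishes on $sl_3$, which gives (iii). ∎

**Proof of Proposition 4.** *Existence.* Lemmas 4 and 5 give a hierarchy whose 5th-order member is Schwarzian and has the given $\rho$. In forms (II) and (III), Step 1 of the necessity proofs shows that $\rho$ determines the equation up to equivalence. So this member is the given equation.

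In form (I), the member is one of the two equations (3.6a), which coincide if $\alpha=0$. Let $\alpha\neq0$. Since $Ax=1$ and $Bx=0$, the flow (5.6) of $R=p^{-3}$ depends only on $c$. It is thus the same for $2\alpha=c$ and for $2\alpha=4c$. Its operator $L$ is therefore divisible by both $D^2-c$ and $D^2-4c$, which singles out the given $\beta$.

For (3.6b), apply the involution (3.12) to the hierarchies of the first two equations in (2.1). Orders are preserved. The commutator of two images is a translation whose constant coefficient is $D_{\tau_n}\vartheta_m-D_{\tau_m}\vartheta_n$, where $\vartheta_n$ is the polynomial flux of $S$. Evaluating at constant $S$ shows that this coefficient is zero.

*Orders.* We adapt the divisibility argument of Sanders and Wang [14]. Let $J\Psi$ be a symmetry of order $n$. Let $\Omega(\zeta_1,\zeta_2)$ and $\Omega'(\zeta_1,\zeta_2)$ be the top-order symbols of the second Fréchet derivatives of $J\Phi$ and $J\Psi$. Differentiating the commutation relation twice and taking top-order symbols gives
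$$\text{const}\cdot\rho^{-n}\,\Omega\cdot\big(\zeta_1^n+\zeta_2^n-(\zeta_1+\zeta_2)^n\big)=\rho^{-5}\,\Omega'\cdot\big(\zeta_1^5+\zeta_2^5-(\zeta_1+\zeta_2)^5\big),$$
with a non-zero constant. The right side vanishes at $\zeta_{1,2}=e^{\pm i\pi/3}$.

In forms (I), (II), (III), the symbol $\Omega$ is a non-zero multiple of $(\zeta_1+\zeta_2)^5$, $\zeta_1\zeta_2(\zeta_1+\zeta_2)^4$ and $\zeta_1^2\zeta_2^2(\zeta_1+\zeta_2)^3$, respectively. None vanishes at that point. So $2\cos(n\pi/3)=1$, that is, $n\equiv\pm1\pmod6$.

For (3.6b), a symmetry that has order three or commutes with the hierarchy conserves $S$, so it passes through (3.12). A translation term in the commutator does not affect second derivatives. For $\Phi=S_{xx}+kS^2$ the value of $\Omega$ at the same point is $2k-3$, which is non-zero for $k=\frac14$ and $k=4$. The same conclusion follows.

Finally, subtracting a multiple of $\Psi_n$ lowers the order of $\Psi$, and induction completes the proof. ∎

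## 6 Concluding remarks

Propositions 1–3 determine all Schwarzian equations (1.4) that are not semilinear and have no 3rd-order symmetry. The following equations are not in [6]:

1. Equation (3.1) with the cubic (3.2b).
2. Equation (3.6a) with $\beta=8\alpha\neq0$.
3. Both equations (3.6b).
4. Both equations (4.1a) with $\alpha\neq0$.
5. Equation (4.1b) with $\alpha\neq0$.
6. The two-parameter family (4.1c).

By Proposition 4, each has a 7th-order symmetry, so each also passes the test used in [6].

Three of these items have simple links to known equations, which provide checks independent of Lemmas 4 and 5. Written for $R=S+\alpha$, the auxiliary equation of (3.6a) is symmetric under $2\alpha\leftrightarrow\beta$. Equations (3.6b) are reciprocal to semilinear ones. Equations (4.1a) arise from the case $\alpha=0$ under $x\mapsto e^{kx}$, with $\alpha=k^2/2$. We know of no comparably simple link for items 1, 5 and 6.

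Our completeness proof uses the definition of a Schwarzian equation, that is, infinitely many commuting symmetries. We have not shown that a single 7th-order symmetry already forces an equation into the list. Formula (5.5) produces every $\tau$-equation of the forms (I)–(III) by a finite algebraic computation, but it does not give recursion operators in closed form. That problem, and the question in [6] about independent 7th-order equations, remain open.

## Regarding the use of Artificial Intelligence (AI)

The text and the derivations were produced by an AI system. No computer algebra or numerical computation was used.
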